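\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sym}{\mathrm{Sym}_0(m)}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\us}{\underline{s}}
\DeclareMathOperator{\dv}{div}

\title[Strict Physicality and Its Failure]{Strict Physicality and Its Failure for a Navier-Stokes Q-tensor System with Singular Potential and Anisotropic Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Beris-Edwards system with the full free energy of \textsc{Ball and Majumdar}, which combines a singular bulk potential with four elastic terms, one of them cubic. In dimension 2 we prove that weak solutions exist for finite-energy data of any size and any flow-alignment parameter, and that all of them are smooth and strictly physical at every positive time. The hypotheses concern only the material constants, and include a lower bound on the viscosity which common nematics satisfy by several orders of magnitude. In dimension 3 the corresponding statement is false. For an explicit range of coercive elastic constants, smooth strictly physical data of arbitrarily small energy blow up in finite time, and generate a weak solution which fails to be strictly physical on a whole interval of time.
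\end{abstract}

\maketitle

This article concerns the flow of a nematic liquid crystal whose elastic constants are unequal. The model is the system of \textsc{Beris and Edwards} \cite{BE},
\[
\text{(S)}\quad\left\{
\begin{array}{l}
\partial_tQ+(u\cdot\nabla)Q-S(Q,\nabla u)=\Gamma H,\\[1mm]
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+\dv\sigma,\\[1mm]
\nabla\cdot u=0,
\end{array}\right.
\]
in which $H=-\delta E/\delta Q$ is the molecular field of the energy
\begin{gather*}
E(Q)=\int\Big(\frac12a_Q(\nabla Q,\nabla Q)+\theta\psi(Q)-\frac\kappa2|Q|^2\Big)dx,\\
a_Q(\nabla Q,\nabla Q)=L_1|\nabla Q|^2+L_2\,\partial_jQ_{ij}\partial_kQ_{ik}+L_3\,\partial_jQ_{ik}\partial_kQ_{ij}+L_4\,Q_{kl}\,\partial_kQ:\partial_lQ .
\end{gather*}
Here $\Gamma,\nu,\theta,\kappa>0$, and $\psi$ is the singular potential of \textsc{Ball and Majumdar} \cite{BM}. The tensors $S$ and $\sigma$ are given in Section \ref{models}. \textsc{Wilkinson} \cite{W} proved that the eigenvalues of $Q$ stay away from the ends of their physical interval when the flow is co-rotational and $L_2=L_3=L_4=0$. We show that in dimension 2 this survives both flow alignment and elastic anisotropy, whereas in dimension 3 anisotropy can destroy it in finite time.

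Section \ref{motivation} describes the problem and earlier work on it. The results are stated in Section \ref{models} and proved in Sections \ref{apriori} to \ref{three}.

\section{Motivation: Elastic Anisotropy and Physical Constraints}\label{motivation}

\subsection{The Singular Potential}
Let $m\in\{2,3\}$, and let $\Sym$ be the space of symmetric traceless $m\times m$ matrices. For $Q\in\Sym$ we write $M=Q+I/m$ and denote the least eigenvalue of $M$ by $\mu(Q)$. Since $M$ represents the second moments of a density of molecular orientations, $Q$ should lie in the convex set
\[
\D=\{Q\in\Sym:\mu(Q)>0\},
\]
on which $|Q|<1$. With $d\omega$ the uniform probability measure on $\mathbb S^{m-1}$, one sets
\[
\psi(Q)=\min\Big\{\int\rho\log\rho\,d\omega:\ \rho\geq0,\ \int\omega\otimes\omega\,\rho\,d\omega=M\Big\}
\]
on $\D$, and $\psi=\infty$ elsewhere. We use the following known properties, in which derivatives are taken within $\Sym$; see \cite{BM,FRSZ} and \cite[Section 2]{LX}.
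\begin{itemize}
\item[\textbf{(P1)}] $\psi$ is smooth and convex on $\D$ and invariant under conjugation by $\mathrm O(m)$. Moreover $\psi\geq\psi(0)=0$, and $\psi\to\infty$ at $\partial\D$.
\item[\textbf{(P2)}] The minimising density is proportional to $\exp(\psi'(Q)\omega\cdot\omega)$, and $\psi''(Q)$ is the inverse of its covariance form $Y\mapsto\mathrm{Var}(Y\omega\cdot\omega)$ on $\Sym$.
\end{itemize}

\begin{defn}[\textbf{Strict Physicality}]
A field $Q$ is \emph{physical} if $\mu(Q)>0$ almost everywhere. It is \emph{strictly physical} if $\mu(Q)\geq\delta$ almost everywhere for some $\delta>0$, or equivalently if $\psi(Q)\in L^\infty$.
\end{defn}

\subsection{The Cubic Term}
When $L_4=0$, the splay and bend constants of the associated Oseen-Frank energy are equal. The sign $L_4>0$ corresponds to the usual situation in which bend costs more than splay. With a polynomial bulk potential, however, any $L_4\neq0$ makes the energy unbounded below. Curing this defect was one of the reasons for introducing $\psi$ in \cite{BM}, so it is natural to keep all four elastic terms.

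\subsection{Earlier Work}
In statics, \textsc{Bauman and Phillips} \cite{BP} proved that minimisers on planar domains are regular and locally strictly physical for the full energy. Partial results in dimension 3 are due to \textsc{Evans, Kneuss and Tran} \cite{EKT} and \textsc{Geng and Tong} \cite{GT}.

In dynamics, the results of \cite{W}, and the partial regularity theorem of \textsc{Du, Hu and Wang} \cite{DHW}, rest on a comparison principle for $\psi(Q)$ which needs a single elastic constant. The weak solutions of \textsc{Feireisl et al.} \cite{FRSZ} also concern a single constant. Anisotropy was introduced by \textsc{Liu, Lu and Xu} \cite{LLX} for the gradient flow, that is, with no fluid, and with $L_4=0$. For that flow \textsc{Liu and Xu} \cite{LX} recently showed that the set where $Q$ meets $\partial\D$ is, at almost every time, empty in dimension 2 and of Hausdorff dimension at most one in dimension 3.

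For polynomial potentials, \textsc{Cavaterra et al.} \cite{CRWX} proved global regularity in dimension 2 with one elastic constant, and \textsc{Liu and Wang} \cite{LW} proved local well-posedness with three. With the cubic term, \textsc{Liu, Wu and Xu} \cite{LWX} obtained global solutions in dimension 2 for co-rotational flow and $Q_0$ small in $L^\infty$. \textsc{Iyer, Xu and Zarnescu} \cite{IXZ} found blow-up for the gradient flow from large data, in a setting where the energy is unbounded below.

\subsection{The Problem in Dynamics}
We take up the question of \cite{W} for the full model.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}\centering
Suppose the elastic energy is coercive on physical tensors. Are finite-energy solutions of (S) smooth and strictly physical at every time $t>0$?
\end{minipage}}
\medskip

In dimension 2 we replace the comparison principle by an estimate at fixed time, which shows that a bound on $\|H\|_2$ forces strict physicality. The main difficulty is then to bound $\|H\|_2$ at \emph{every} time. The usual cancellation between the highest-order terms of the two equations requires the elastic operator to be the Laplacian. Differentiating the energy in space restores the cancellation, but produces third derivatives of $\psi$, which we cannot control. We instead split the velocity into the Stokes response to the elastic stress and a remainder. This leads to a functional whose evolution involves only $\psi''$, and involves it with a favourable sign up to a controlled error.

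\section{The Class of Models}\label{models}

The spatial domain is the unit torus $\mathbb T^2$ when $d=2$, and $\mathbb R^3$ when $d=3$. We allow $(d,m)=(2,2)$, $(2,3)$ or $(3,3)$, with $u$ taking values in $\mathbb R^m$. In the case $(2,3)$ we put $\partial_3=0$, so that (S) describes three-dimensional configurations which are independent of $x_3$. Repeated indices are summed, and $(\nabla u)_{ij}=\partial_ju_i$.

We regard $a_Q$ as a symmetric bilinear form on $\Sym^d$, with associated operator $\A(Q)$. It splits as $a_Q=a_0+b_Q$, with $b_Q$ linear in $Q$. Defining $\mathsf B(P)\in\Sym$ by $\mathsf B(P):V=\frac12b_V(P,P)$, we have
\begin{equation}\label{H}
H=\dv(\A(Q)\nabla Q)-\mathsf B(\nabla Q)-\theta\psi'(Q)+\kappa Q .
\end{equation}
Let $\xi\in\mathbb R$ be the flow-alignment parameter. For a matrix $G$ with antisymmetric part $D_0$ and symmetric part $D$, put
\[
S(Q,G)=KM+MK^T-2(K:M)M,\qquad K=D_0+\xi D .
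\]
The stress is defined by
\begin{equation}\label{stress}
\sigma:G=-H:S(Q,G)-a_Q(\nabla Q,\nabla Q\,G),\qquad(\nabla Q\,G)_k=G_{jk}\partial_jQ .
\end{equation}
For one elastic constant these are the tensors used in \cite{W}. We write $Z=(\nabla Q,u)$ and $\E(Q,u)=E(Q)+\frac12\|u\|_2^2$.

Our hypotheses on the material are the following.
\begin{itemize}
\item[\textbf{(A1)}] There are $\Lambda\geq\lambda>0$ with $\lambda|P|^2\leq a_Q(P,P)\leq\Lambda|P|^2$ for all $Q\in\overline\D$.
\item[\textbf{(A2)}] For some $Q_*\in\overline\D$, the form $3a_Q-a_{Q_*}$ is positive definite for all $Q\in\overline\D$.
\item[\textbf{(A3)}] At least one of the following holds:
\[
\nu^2>(1+\xi^2)\Lambda,\qquad\qquad 4\nu\Gamma>(1+\xi^2)\Big[(\Lambda/\lambda)^{1/4}-(\lambda/\Lambda)^{1/4}\Big]^2 .
\]
\end{itemize}
Condition (A1) is assumed throughout. It implies (A2) if $L_4=0$. It also implies (A2) if $(d,m)=(2,3)$ and $L_4\geq0$, because the choice $Q_*=\mathrm{diag}(-\frac13,-\frac13,\frac23)$ gives
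\[
(a_Q-a_{Q_*})(P,P)=L_4M_{kl}P_k:P_l\geq0 .
\]
The second alternative in (A3) is automatic for one elastic constant. In dimensional form the first reads $\eta^2>(1+\xi^2)\varrho\Lambda$, where $\eta$ is the dynamic viscosity and $\varrho$ the density. Typical values are $\eta\gtrsim10^{-2}\,\mathrm{Pa\,s}$, $\varrho\approx10^3\,\mathrm{kg\,m^{-3}}$ and $\Lambda\lesssim10^{-10}\,\mathrm N$, so that $\eta^2/\varrho\Lambda\gtrsim10^3$.

A \emph{smooth solution} on $[0,T)$ is one which belongs to $C^\infty([0,T);H^k)$ for all $k$, and for which $Q$ stays in a compact subset of $\D$ on each compact time interval. For $d=2$, a \emph{weak solution} is a distributional solution with $Q$ physical and
\[
Q\in L^\infty_tH^1\cap L^2_tH^2,\qquad\psi'(Q)\in L^2_tL^2,\qquad u\in L^\infty_tL^2_{\dv}\cap L^2_tH^1
\]
on bounded time intervals.

\subsection{Statement of Main Results}

\begin{thm}[dimension $d=2$]\label{thm2d}
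Let $m\in\{2,3\}$ and $\xi\in\mathbb R$, and assume \textup{(A1)--(A3)}. Let $(Q_0,u_0)\in H^1\times L^2_{\dv}$ satisfy $\E(Q_0,u_0)\leq\E_0<\infty$.
\begin{enumerate}
\item[(i)] There is a global weak solution of \textup{(S)} with these data.
\item[(ii)] Every weak solution with these data is smooth for $t>0$. For each $\tau>0$ there is $\delta>0$, depending only on $\tau$, $\E_0$ and the material constants, such that
\[
\mu(Q(x,t))\geq\delta\qquad\text{for all }x\in\mathbb T^2\text{ and all }t\geq\tau .
\]
Each derivative of $Q$ and $u$ is bounded on $\mathbb T^2\times[\tau,\infty)$.
\item[(iii)] If $Q_0\in H^2$, $\psi(Q_0)\in L^\infty$ and $u_0\in H^1$, then the weak solution is unique. In this case $\inf_{x,t}\mu(Q)>0$ and $Z\in L^\infty(0,\infty;H^1)\cap L^2_{\mathrm{loc}}([0,\infty);H^2)$.
\end{enumerate}
\end{thm}

\begin{thm}[dimension $d=3$]\label{thm3d}
Assume \textup{(A1)} and
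\begin{equation}\label{large}
L_4\geq\tfrac83\big(L_1+\tfrac23(L_2+L_3)\big),
\end{equation}
and let $\nu,\Gamma,\theta,\kappa>0$ and $\xi\in\mathbb R$ be arbitrary. For every $\varepsilon_0>0$ there are $T_0\in(0,\varepsilon_0)$ and a strictly physical $Q_0\in C_c^\infty(\mathbb R^3)$ with $|E(Q_0)|<\varepsilon_0$ such that the following hold for the data $(Q_0,0)$.
\begin{enumerate}
\item[(i)] The unique smooth solution has lifespan $T^*\leq T_0$, and
\[
\limsup_{t\uparrow T^*}\|\nabla Q(\cdot,t)\|_\infty=\infty .
\]
\item[(ii)] There is a global distributional solution with $u=0$, $Q\in L^\infty_tH^1$, $H\in L^2_tL^2$ on bounded time intervals and $\psi'(Q)\in L^1_{\mathrm{loc}}$. It obeys the energy inequality, and is smooth and physical at every $x\neq0$. However,
\[
\mu(Q(x,t))\leq C|x|^2\qquad\text{for all }t\in[T_0,2T_0] .
\]
In particular, $\psi(Q(\cdot,t))\notin L^\infty$ for every such $t$.
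\end{enumerate}
\end{thm}

\begin{rem}
Take $m=3$ and $L_2=L_3=0$. Then (A1) means $-\frac32L_1<L_4<3L_1$. Condition (A2) also holds for $-\frac{12}{11}L_1<L_4<0$, with $Q_*=\mathrm{diag}(\frac16,\frac16,-\frac13)$. If $\frac83L_1\leq L_4<3L_1$ and (A3) holds, both theorems apply to the same material.
\end{rem}

\begin{rem}
We do not know whether (A2) and (A3) are needed in Theorem \ref{thm2d}. The singularity in Theorem \ref{thm3d} is driven by elasticity alone, and the solution in (ii) is discontinuous, hence not in $H^2$, for $t\in[T_0,2T_0]$. That theorem says nothing about the case $L_4=0$.
\end{rem}

\section{A Priori Estimates for the System (S)}\label{apriori}

\subsection{The Energy Identity}
Let $\varphi$ be divergence-free. Multiplying \eqref{H} by $(\varphi\cdot\nabla)Q$ and integrating by parts gives
\[
-\int H:(\varphi\cdot\nabla)Q=\int a_Q(\nabla Q,\nabla Q\,\nabla\varphi).
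\]
Hence
\begin{equation}\label{force}
-\int\sigma:\nabla\varphi=\int H:\big(S(Q,\nabla\varphi)-(\varphi\cdot\nabla)Q\big).
\end{equation}
Testing the two equations of (S) with $H$ and $u$, we find that smooth solutions satisfy
\begin{equation}\label{energy}
\frac{d\E}{dt}+\Gamma\|H\|_2^2+\nu\|\nabla u\|_2^2=0 .
\end{equation}
We shall also use the inequality
\begin{equation}\label{garding}
\int\dv(\A(Q)\nabla V):\Delta V\geq\lambda\|\nabla^2V\|_2^2-C\int|\nabla Q||\nabla V||\nabla^2V| ,
\end{equation}
which follows from (A1) and two integrations by parts.

\subsection{The Potential and the Stretching Term}
The Hessian of $\psi$ grows like $\mu^{-2}$ in the direction normal to $\partial\D$. Part (ii) below shows that it is much smaller in the directions in which the flow moves $Q$. Sharper versions of (i) are in \cite{LXZ}.

\begin{lem}\label{potential}
Let $Q\in\D$, $\mu=\mu(Q)$ and $S=S(Q,G)$. Then
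\begin{enumerate}
\item[(i)] $\psi'(Q):Q\geq(1-m\mu)^2/(2m\mu)$, and so $\mu^{-1}\leq2m(1+|\psi'(Q)|)$;
\item[(ii)] $\psi''(Q)[S,S]\leq C(1+|\psi'(Q)|)|G|^2$;
\item[(iii)] $|S|^2\leq(1+\xi^2)|G|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\phi=\psi'(Q)\omega\cdot\omega$, and let $\langle\cdot\rangle$ be the mean with respect to the density proportional to $e^\phi$. Derivatives in this proof are on the sphere. Since $\Delta\phi=-2m\phi$, integration by parts gives
\[
\langle|\nabla\phi|^2\rangle=2m\langle\phi\rangle=2m\,\psi'(Q):Q .
\]
Let $e$ be a unit eigenvector of $M$ with eigenvalue $\mu\leq1/m$. Then
\[
2(1-m\mu)=\langle\Delta(\omega\cdot e)^2\rangle=-\langle\nabla(\omega\cdot e)^2\cdot\nabla\phi\rangle\leq2\sqrt\mu\,\langle|\nabla\phi|^2\rangle^{1/2},
\]
which proves (i).

For (ii), let $k=K\omega\cdot\omega$, and consider the tangent field $X=K\omega-k\omega$. Given $Y\in\Sym$, put $y=Y\omega\cdot\omega$. Then $X\cdot\nabla y=2Y\omega\cdot K\omega-2yk$, and so
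\begin{align*}
Y:S&=2\langle Y\omega\cdot K\omega\rangle-2\langle y\rangle\langle k\rangle=\langle X\cdot\nabla y\rangle+2\langle(y-\langle y\rangle)k\rangle\\
&=\big\langle(y-\langle y\rangle)(2k-\dv X-X\cdot\nabla\phi)\big\rangle .
\end{align*}
Thus $(Y:S)^2\leq C|G|^2(1+|\psi'(Q)|)\mathrm{Var}(y)$. For $Y=\psi''(Q)S$, property (P2) gives $\mathrm{Var}(y)=Y:S=\psi''(Q)[S,S]$, and (ii) follows.

For (iii), take $M=\mathrm{diag}(\mu_i)$ and write
\[
S=[D_0,M]+\xi\big(DM+MD-2(M:D)M\big).
\]
Clearly $|[D_0,M]|\leq|D_0|$. The second bracket multiplies each off-diagonal entry of $D$ by $\mu_i+\mu_j\leq1$. On the diagonal it acts by the symmetric matrix $2(\mu_i\delta_{ij}-\mu_i\mu_j)$, whose absolute row sums are $4\mu_i(1-\mu_i)\leq1$. Hence $|S|\leq|D_0|+|\xi||D|$.
\end{proof}

\subsection{Strict Physicality at a Fixed Time}
Part (i) of the next result is a quantitative relative of the planar arguments in \cite{BP,LX}. Part (ii) shows that the cubic term cannot concentrate energy.

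\begin{prop}\label{elliptic}
Let $d=2$.
\begin{enumerate}
\item[(i)] If $Q$ is physical and $\|Q\|_{H^2}+\|\psi'(Q)\|_2\leq A$, then $\mu(Q)\geq\delta(A)>0$ on $\mathbb T^2$.
\item[(ii)] Assume \textup{(A2)}. If $Q$ is smooth and strictly physical, with $\|\nabla Q\|_2\leq A$, then
\[
\|Q\|_{H^2}+\|\psi'(Q)\|_2\leq C(A)(1+\|H\|_2).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The Cauchy-Schwarz inequality applied to the Fourier series of $Q$ gives
\[
|Q(x+y)-Q(x)|\leq CA|y|\log^{1/2}(1/|y|)\qquad\text{for }|y|\leq\tfrac12 .
\]
Let $\delta$ be the minimum of $\mu(Q)$. As $\mu$ is Lipschitz, Lemma \ref{potential}(i) yields
\[
\int_0^{1/2}\frac{r\,dr}{\big(\delta+CAr\log^{1/2}(1/r)\big)^2}\leq\int\mu(Q)^{-2}\leq C(1+A^2).
\]
The left side increases to infinity as $\delta\downarrow0$, which bounds $\delta$ from below.

(ii) By compactness we may move $Q_*$ slightly, so that $Q_*\in\D$ and $3a_Q-a_{Q_*}\geq c>0$ on $\overline\D$. Test \eqref{H} with $\zeta^2(Q-Q_*)$, where $\zeta$ is a Lipschitz cut-off. Since $b_{Q-Q_*}=a_Q-a_{Q_*}$, we obtain
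\begin{multline*}
-\int\zeta^2H:(Q-Q_*)=\int\frac{\zeta^2}2(3a_Q-a_{Q_*})(\nabla Q,\nabla Q)\\
+\int2\zeta\,a_Q\big(\nabla Q,(Q-Q_*)\otimes\nabla\zeta\big)+\int\zeta^2(\theta\psi'(Q)-\kappa Q):(Q-Q_*).
\end{multline*}
Convexity gives $\psi'(Q):(Q-Q_*)\geq-\psi(Q_*)$, and $Q$ is bounded. Therefore
\[
\int\zeta^2|\nabla Q|^2\leq C\int\big(|\nabla\zeta|^2+\zeta^2(1+|H|)\big).
\]
Take for $\zeta$ the logarithmic cut-off between $B_r(x)$ and $B_R(x)$, where $r<R<\frac12$. Then
\[
\int_{B_r(x)}|\nabla Q|^2\leq\frac C{\log(R/r)}+CR(1+\|H\|_2).
\]
Given $\varepsilon>0$, the right side is at most $\varepsilon$ for a suitable $R$ and $r=c_\varepsilon/(1+\|H\|_2)$. The localised Ladyzhenskaya inequality of \textsc{Struwe} \cite[Lemma 3.1]{St}, obtained by covering $\mathbb T^2$ with balls of radius $r$, now gives
\[
\|\nabla Q\|_4^4\leq C\varepsilon\big(\|\nabla^2Q\|_2^2+r^{-2}\|\nabla Q\|_2^2\big).
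\]
On the other hand, test \eqref{H} with $\Delta Q$. Using \eqref{garding} and $-\int\psi'(Q):\Delta Q\geq0$, we find
\[
\|\nabla^2Q\|_2^2\leq C\big(1+\|H\|_2^2+\|\nabla Q\|_4^4\big).
\]
Fixing $\varepsilon$ small gives the bound on $\|Q\|_{H^2}$. The bound on $\psi'(Q)$ then follows from \eqref{H}.
\end{proof}

\subsection{An Estimate for Higher Regularity}
The essential feature of the next estimate is that its constants do not depend on the distance from $Q$ to $\partial\D$.

\begin{prop}\label{second}
Let $d=2$, assume \textup{(A2)} and \textup{(A3)}, and let $(Q,u)$ be a smooth solution with initial energy at most $\E_0$. Put $\mathcal D=1+\|H\|_2^2+\|\nabla u\|_2^2$. There is a functional $\F$ with $c\mathcal D\leq\F\leq C\mathcal D$ and
\begin{equation}\label{key}
\frac{d\F}{dt}+c\big(\|\nabla H\|_2^2+\|\nabla^2u\|_2^2\big)\leq C\F^2 ,
\end{equation}
where $c,C>0$ depend only on $\E_0$ and the material constants.
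\end{prop}

\begin{proof}
By \eqref{energy}, $\|Z\|_2\leq C$. Let $w$ be the divergence-free field of mean zero with
\begin{equation}\label{stokes}
\nu\int\nabla w:\nabla\varphi=-\int\sigma:\nabla\varphi\qquad\text{for all divergence-free }\varphi .
\end{equation}
Put $v=u-w$ and $q=\partial_tQ$. With $\mathbb P$ the Leray projection, the momentum equation becomes
\begin{equation}\label{mom}
\partial_tu=\nu\Delta v-\mathbb P(u\cdot\nabla)u .
\end{equation}

\emph{Step 1: remainders.} Define
\begin{gather*}
f=|H|+|q|+|\nabla u|+|\nabla v|,\qquad g=|\nabla H|+|\nabla q|+|\nabla^2u|+|\nabla^2v|,\\
e=1+f+|Z|^2+|\nabla^2Q|+|\psi'(Q)| .
\end{gather*}
We write $\R$ for any quantity such that $|\R|\leq\varepsilon\|g\|_2^2+C_\varepsilon\mathcal D^2$ for every $\varepsilon>0$. Note that if $\|r\|_2^2=\R$, then $\|r\|_2\|g\|_2=\R$.

Proposition \ref{elliptic}(ii) and Ladyzhenskaya's inequality give $\|Z\|_4^2\leq C\mathcal D^{1/2}$. Hence $\|q\|_2$, $\|\sigma\|_2$ and $\|\nabla w\|_2$ are at most $C\mathcal D^{1/2}$, and
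\[
\|e\|_2\leq C\mathcal D^{1/2},\qquad\|f\|_4^2\leq C\mathcal D^{1/2}\big(\mathcal D^{1/2}+\|g\|_2\big).
\]
Agmon's inequality gives $\|u\|_\infty^2\leq C(1+\|g\|_2)$. Consequently each of
\begin{equation}\label{rem}
\int ef^2,\qquad\int|Z|^2f^2,\qquad\int|Z|fg,\qquad\int|u|^2|\nabla^2Q|^2
\end{equation}
is of the form $\R$.

\emph{Step 2: two ways to control $g$.} For a vector field $\varphi$, let $\Sigma(\varphi)$ have components $\Sigma_k(\varphi)=S(Q,\nabla\partial_k\varphi)$. By Lemma \ref{potential}(iii),
\[
|\Sigma(\varphi)|^2\leq(1+\xi^2)|\nabla^2\varphi|^2 .
\]
Differentiating the equation for $Q$ and using \eqref{rem}, we get
\begin{equation}\label{dq}
\|\nabla q-\Gamma\nabla H-\Sigma(u)\|_2^2=\R .
\end{equation}
Inserting $-\Delta\varphi$ into \eqref{stokes} and \eqref{force} and integrating by parts, we get
\begin{equation}\label{dw}
\Big|\nu\int\Delta w\cdot\Delta\varphi-\int\nabla H\cdot\Sigma(\varphi)\Big|\leq C\big\||Z|f\big\|_2\|\nabla^2\varphi\|_2
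\end{equation}
for divergence-free $\varphi$. The choice $\varphi=w$, together with \eqref{dq}, shows that
\begin{equation}\label{gone}
\|g\|_2^2\leq C\big(\|\nabla H\|_2^2+\|\nabla^2u\|_2^2\big)+\R .
\end{equation}
The choice $\varphi=u$, together with \eqref{dq}, gives
\[
\nu\|\Delta u\|_2^2+\Gamma\|\nabla H\|_2^2=\nu\int\Delta v\cdot\Delta u+\int\nabla q\cdot\nabla H+\R .
\]
Combining this with \eqref{gone}, we also have
\begin{equation}\label{gtwo}
\|g\|_2^2\leq C\big(\|\nabla q\|_2^2+\|\nabla^2v\|_2^2\big)+\R .
\end{equation}

Finally, we record the second variation of the energy,
\[
E''[U,V]=\int a_Q(\nabla U,\nabla V)+b_U(\nabla Q,\nabla V)+b_V(\nabla Q,\nabla U)+\theta\psi''(Q)[U,V]-\kappa\,U:V .
\]
It satisfies $-\int\partial_tH:V=E''[q,V]$ and $-\int\partial_jH:V=E''[\partial_jQ,V]$.

\emph{Step 3: the first alternative in \textup{(A3)}.} Set
\[
\F=1+\Gamma\|H\|_2^2+\nu\|\nabla w\|_2^2+\nu\|\nabla v\|_2^2 ,
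\]
which is comparable to $\mathcal D$ by Step 1. Since $\partial_tv=\partial_tu-\partial_tw$ and $w-v=u-2v$,
\[
\frac12\frac{d\F}{dt}=\Gamma\int\partial_tH:H+\nu\int\nabla\partial_tw:\nabla(u-2v)-\nu\int\partial_tu\cdot\Delta v .
\]
We differentiate \eqref{stokes} in time with $\varphi$ fixed. For $\varphi=u$ we express its right side by \eqref{force}, and for $\varphi=v$ by \eqref{stress}. This gives
\begin{align*}
\nu\int\nabla\partial_tw:\nabla u&=\int\partial_tH:(q-\Gamma H)+\R,\\
\nu\int\nabla\partial_tw:\nabla v&=\int\partial_tH:S(Q,\nabla v)+\R .
\end{align*}
Indeed, the omitted integrands are bounded by constant multiples of
\[
|H||q||\nabla u|+|H||u||\nabla q|\quad\text{and}\quad\big(|H||q|+|q||\nabla Q|^2+|\nabla q||\nabla Q|\big)|\nabla v|
\]
respectively, and are covered by \eqref{rem}. Using \eqref{mom}, we arrive at
\[
\frac12\frac{d\F}{dt}+E''[q,\,q-2S(Q,\nabla v)]+\nu^2\|\nabla^2v\|_2^2=\R .
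\]
With $S=S(Q,\nabla v)$, convexity and Lemma \ref{potential}(ii) give
\[
\psi''(Q)[q,q-2S]\geq-\psi''(Q)[S,S]\geq-Cef^2 .
\]
Also $|\nabla S-\Sigma(v)|\leq C|Z|f$, and the terms of $E''$ containing $b$ or $\kappa$ are covered by \eqref{rem}. Thus
\[
\frac12\frac{d\F}{dt}+\int\Big(a_Q(\nabla q,\nabla q)-2a_Q(\nabla q,\Sigma(v))+\nu^2|\nabla^2v|^2\Big)\leq\R .
\]
In terms of $x=a_Q(\nabla q,\nabla q)^{1/2}$ and $y=|\nabla^2v|$, the integrand is at least
\[
x^2-2\sqrt{(1+\xi^2)\Lambda}\,xy+\nu^2y^2 .
\]
This form is positive definite when $\nu^2>(1+\xi^2)\Lambda$. Now \eqref{gtwo} allows us to absorb $\R$, and \eqref{key} follows.

\emph{Step 4: the second alternative in \textup{(A3)}.} Set $L=\sqrt{\lambda\Lambda}$ and $\F=1+\|H\|_2^2+L\|\nabla u\|_2^2$. We have
\[
\frac12\frac d{dt}\|H\|_2^2=-E''[\Gamma H+S(Q,\nabla u),H]+E''[u_j\partial_jQ,H].
\]
The last term differs from $E''[\partial_jQ,u_jH]=-\int u_j\partial_jH:H=0$ only by terms in which a derivative falls on $u_j$. These do not involve $\psi''$, and are covered by \eqref{rem}. As before, $\psi''(Q)[\Gamma H+S(Q,\nabla u),H]\geq-Cef^2$. By \eqref{mom} and \eqref{dw},
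\[
\frac12\frac d{dt}\|\nabla u\|_2^2=-\nu\|\nabla^2u\|_2^2+\int\nabla H\cdot\Sigma(u)+\R .
\]
Hence
\[
\frac12\frac{d\F}{dt}+\int\Big(\Gamma a_Q(\nabla H,\nabla H)+(\A(Q)-L)\nabla H\cdot\Sigma(u)+L\nu|\nabla^2u|^2\Big)\leq\R .
\]
The operator $\A^{-1/2}(\A-L)$ has norm at most $\sqrt L\,[(\Lambda/\lambda)^{1/4}-(\lambda/\Lambda)^{1/4}]$. The integrand therefore controls $|\nabla H|^2+|\nabla^2u|^2$, and we conclude with \eqref{gone}.
\end{proof}

\subsection{The Linearised System}
The following inequality, valid for $d=2,3$, serves both for derivatives and for differences of solutions. Let $S^*$ be the adjoint of $G\mapsto S(Q,G)$.

\begin{lem}\label{linear}
Let $Q$ be physical, let $\nabla\cdot\varphi=0$, and suppose that
\begin{gather*}
h=\dv(\A(Q)\nabla V)-J+R_1,\qquad\partial_tV=\Gamma h+S(Q,\nabla\varphi)+R_2,\\
\partial_t\varphi=\nu\Delta\varphi-\mathbb P\dv(S^*h+R_3).
\end{gather*}
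Then, for constants $c,c',C>0$,
\begin{multline}\label{lin}
\frac12\frac d{dt}\int\big(|V|^2+a_Q(\nabla V,\nabla V)+|\varphi|^2\big)+c\big(\|\nabla^2V\|_2^2+\|\nabla\varphi\|_2^2\big)+\int J:(\partial_tV-c'\Delta V)\\
\leq C\int\Big(|V|^2+\sum_i|R_i|^2+\big(|\partial_tQ|+|\nabla Q|^2\big)|\nabla V|^2\Big).
\end{multline}
\end{lem}

\begin{proof}
We have
\[
\frac12\frac d{dt}\int a_Q(\nabla V,\nabla V)=-\int(h+J-R_1):\partial_tV+\frac12\int b_{\partial_tQ}(\nabla V,\nabla V).
\]
Add the third equation tested with $\varphi$, and the second tested with $V$. The two terms $\int h:S(Q,\nabla\varphi)$ cancel. This leaves the dissipation $\Gamma\|h\|_2^2+\nu\|\nabla\varphi\|_2^2$, half of which handles the $R_i$ and $V$ by Young's inequality. Now add a small multiple of the first equation tested with $\Delta V$, and use \eqref{garding}.
\end{proof}

\section{Existence and Regularity of Weak Solutions}\label{existence}

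We prove Theorem \ref{thm2d} in four stages. The first applies in both dimensions.

\section*{Stage I: Local Smooth Solutions}

\begin{prop}\label{local}
Let $d\in\{2,3\}$. Let $Q_0$ be strictly physical, let $u_0$ be divergence-free, and suppose both belong to every $H^k$. Then \textup{(S)} has a unique maximal smooth solution. If its lifespan $T^*$ is finite, then either $\inf_{x,t<T^*}\mu(Q)=0$, or $\|Z\|_\infty\notin L^p(0,T^*)$ for some $p<\infty$.
\end{prop}

\begin{proof}
Suppose first that a smooth solution takes values in a compact set $\mathsf K\subset\D$. For $k\geq1$, put
\[
\E_k=1+\sum_{|\alpha|\leq k}\int\Big(|\partial^\alpha Q|^2+a_Q(\nabla\partial^\alpha Q,\nabla\partial^\alpha Q)+|\partial^\alpha u|^2\Big).
\]
Apply Lemma \ref{linear} with $(V,\varphi,h)=\partial^\alpha(Q,u,H)$ and $J=0$. Apart from a term of size $O(|Q|)$, each $R_i$ is a sum of terms
\[
F(Q)\,\nabla^{j_1}Z\cdots\nabla^{j_n}Z,\qquad n\geq1,\quad j_1+\dots+j_n\leq k,
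\]
with $F$ bounded on $\mathsf K$. By the H\"older and Gagliardo-Nirenberg inequalities, such a term has $L^2$ norm at most $C\|Z\|_\infty^{n-1}\|Z\|_{H^k}$. The same inequalities bound the last term of \eqref{lin} by
\[
C(1+\|Z\|_\infty)^2\E_k^{1/2}\big(\E_k^{1/2}+\|Z\|_{H^{k+1}}\big).
\]
Therefore
\begin{equation}\label{high}
\frac{d\E_k}{dt}+c\|Z\|_{H^{k+1}}^2\leq C(k,\mathsf K)(1+\|Z\|_\infty)^{p_k}\E_k
\end{equation}
for some $p_k<\infty$.

To construct a solution, let $P_n$ be the Fourier projection onto frequencies in $[-n,n]^d$. Replace $H$ by $P_nH$ in (S) and \eqref{stress}, and apply $P_n$ to the data and to the equations. The result is a locally Lipschitz ordinary differential equation on the range of $P_n$.

The proof of Lemma \ref{linear} is unchanged for this system, because $h$, $\varphi$, $\partial_tV$ and $\Delta V$ lie in the range of $P_n$. In the derivation of \eqref{high}, the factors coming from $H$ and $\partial_tQ$ are measured only in $L^p$ with $2\leq p<\infty$. On these spaces the $P_n$ are uniformly bounded, by the theorem of M.~Riesz. Hence \eqref{high} holds uniformly in $n$.

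Choose $\mathsf K$ to contain a neighbourhood of the range of $Q_0$. While $Q$ stays in $\mathsf K$, both $\|Z\|_\infty$ and $\|\partial_tQ\|_\infty$ are controlled by $\E_3$. So, on a time interval independent of large $n$, the approximation stays in $\mathsf K$ and every $\E_k$ is bounded. A subsequence converges locally to a smooth solution.

The difference of two smooth solutions satisfies the system of Lemma \ref{linear} with $J=0$ and $|R_i|\leq C(|V|+|\nabla V|+|\varphi|)$. Gronwall's inequality gives uniqueness. The continuation criterion follows from \eqref{high}.
\end{proof}

\section*{Stage II: Global Smooth Solutions}
For the rest of this section $d=2$ and (A1)--(A3) hold. Consider a smooth solution with initial energy at most $\E_0$. By \eqref{energy}, the integral of $\F$ over any time interval of length at most one is bounded by $C(\E_0)$. Gronwall's inequality applied to \eqref{key} thus gives
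\[
\F(t)+\int_s^t\big(\|\nabla H\|_2^2+\|\nabla^2u\|_2^2\big)\leq C\F(s)\qquad(s\leq t\leq s+1).
\]
Averaging in $s$, we obtain
\begin{equation}\label{Fbound}
\F(t)\leq C\min\{\F(0),\,1+t^{-1}\}.
\end{equation}

On any time interval on which $\F\leq A$, Proposition \ref{elliptic} gives $\|Z\|_{H^1}\leq C$ and $\mu(Q)\geq\delta>0$, with constants depending on $A$. Differentiating \eqref{H} and applying \eqref{garding} to $V=\partial_kQ$, we then get
\[
\|\nabla^3Q\|_2\leq C\big(1+\|\nabla H\|_2+\|\nabla Q\|_4\|\nabla^2Q\|_4\big).
\]
By Ladyzhenskaya's inequality, $\|Q\|_{H^3}\leq C(1+\|\nabla H\|_2)$. Hence $Z$ is bounded in $L^2_tH^2$ on subintervals of length one. Since
\[
\|Z\|_\infty\leq C_\vartheta\|Z\|_{H^1}^{1-\vartheta}\|Z\|_{H^2}^\vartheta\qquad\text{for all }\vartheta\in(0,1),
\]
the function $\|Z\|_\infty$ is bounded in $L^p_t$ on such subintervals, for every $p<\infty$.

Taking $A=C\F(0)$, we see from Proposition \ref{local} that the solution is global. Next take $A=C(1+2/\tau)$, which is admissible for $t\geq\tau/2$. If $\E_k$ is bounded from some time on, then \eqref{high} bounds the integral of $\E_{k+1}$ over unit intervals. The averaging argument above then bounds $\E_{k+1}$ from any slightly later time on. By induction,
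\begin{equation}\label{uniform}
\mu(Q(\cdot,t))\geq\delta(\tau,\E_0),\qquad\E_k(t)\leq C(k,\tau,\E_0)\qquad(t\geq\tau).
\end{equation}

\section*{Stage III: Data of Finite Energy}
Let $\eta_n$ be standard mollifiers, and put $Q_0^n=(1-\frac1n)\eta_n*Q_0$ and $u_0^n=\eta_n*u_0$. These data are smooth and strictly physical, and they converge in $H^1\times L^2$. Property (P1) and Jensen's inequality give $\int\psi(Q_0^n)\leq\int\psi(Q_0)$. Their energy is thus at most $\E_0+1$ for large $n$.

By \eqref{energy} and Proposition \ref{elliptic}(ii), the corresponding global solutions are bounded in all the spaces which define a weak solution. Their time derivatives are bounded in $L^2_t(L^2\times H^{-1})$, and they satisfy \eqref{uniform}. A subsequence therefore converges smoothly for $t>0$ to a weak solution which attains the data and satisfies \eqref{uniform}. This proves (i).

For data as in (iii), $\F(0)$ is bounded uniformly in $n$. By \eqref{Fbound} and Stage II, the limit then has the regularity and the lower bound on $\mu$ stated in (iii).

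\section*{Stage IV: Strict Physicality of Every Weak Solution}
Let $(Q,u)$ be any weak solution. Then $Z\in L^4_tL^4$, so $H$, $\sigma$ and $\partial_tQ$ belong to $L^2_tL^2$, and $\partial_tu\in L^2_tH^{-1}$. In particular $(Q,u)$ is continuous in $H^1\times L^2$, and the proof of Lemma \ref{linear} extends by density to fields of this regularity. By Proposition \ref{elliptic}(i), $Q(\cdot,t)$ is strictly physical for almost every $t$.

We use the following chain rule \cite[Lemme 3.3]{Br}. Suppose $\Phi$ is a proper, convex, lower semicontinuous functional on $L^2$, that $Q\in H^1_tL^2$, and that $J\in L^2_tL^2$ is a subgradient of $\Phi$ at $Q(t)$ for almost every $t$. Then $\Phi(Q(t))$ is absolutely continuous, with derivative $\int J:\partial_tQ$. Applied to $\Phi=\int\psi$, this shows that the energy is continuous in time.

\begin{lem}\label{ws}
Let $(Q,u)$ and $(\bar Q,\bar u)$ be weak solutions on $[0,T]$ with the same data. If $\inf\mu(\bar Q)>0$ and $\bar Z\in L^\infty_tH^1\cap L^2_tH^2$, then they coincide.
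\end{lem}

\begin{proof}
Let $l=1+\sup\psi(\bar Q)$. Choose a smooth convex function $\beta$ with $\beta=0$ on $(-\infty,l]$ and $\beta'=1$ on $[l+1,\infty)$, and put $\psi_s=\beta\circ\psi$. Then $\psi_s$ is convex and vanishes near the range of $\bar Q$. The difference $\psi-\psi_s$ is constant near $\partial\D$, so its gradient is Lipschitz on $\D$.

The system of Lemma \ref{linear} holds with
\[
(V,\varphi,h)=(Q-\bar Q,\,u-\bar u,\,H-\bar H),\qquad J=\theta\psi_s'(Q).
\]
Writing $W=Z-\bar Z$ and $\bar e=1+|\nabla\bar Z|+|\bar Z|^2\in L^2_tL^4$, we have
\[
|R_i|\leq C\bar e|V|+C(|Z|+|\bar Z|)|W| .
\]
Define
\[
X=\int\big(|V|^2+a_Q(\nabla V,\nabla V)+|\varphi|^2+2\theta\psi_s(Q)\big).
\]
Then $\|V\|_8^2\leq CX$ and $\|W\|_4^2\leq CX^{1/2}(X^{1/2}+\|\nabla W\|_2)$. So the right side of \eqref{lin} is at most
\[
\frac c2\|\nabla W\|_2^2+C\big(\|\bar e\|_4^2+\|\partial_tQ\|_2^2+\|Z\|_4^4+\|\bar Z\|_4^4\big)X .
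\]

It remains to treat the term containing $J$. For almost every $t$ we have $-\int J:\Delta Q\geq0$, by convexity. Also $|\partial_t\bar Q|+|\Delta\bar Q|\leq C\bar e$. Finally, $|V|$ is bounded below wherever $J\neq0$, so that $|J|\leq C|\psi'(Q)||V|^2$. The chain rule now gives
\[
\int J:(\partial_tV-c'\Delta V)\geq\theta\frac d{dt}\int\psi_s(Q)-C\|\psi'(Q)\|_2\|\bar e\|_4\|V\|_8^2 .
\]
Thus $X'\leq\omega(t)X$ with $\omega\in L^1(0,T)$. Since $X(0)=0$, we conclude that $X\equiv0$.
\end{proof}

The lemma and Stage III prove (iii). For (ii), let $(Q,u)$ be any weak solution and let $\tau>0$. Choose $t_0\in(0,\tau/2)$ at which the energy is at most $\E_0+1$, the field $Q(\cdot,t_0)\in H^2$ is strictly physical, and $u(\cdot,t_0)\in H^1$. By (iii), for $t\geq t_0$ the solution coincides with the one constructed in Stage III from these data. It therefore satisfies \eqref{uniform}, and the equations bound its time derivatives. This completes the proof of Theorem \ref{thm2d}.

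\section{Loss of Strict Physicality in Dimension 3}\label{three}

We construct a hedgehog whose isotropic core collapses. Blow-up by means of symmetry and barriers is familiar from harmonic map flow \cite{CG,CDY} and from director models of nematics \cite{HLLW}. The rational profile used below has the same form as the shrinking Yang-Mills solitons of \textsc{Weinkove} \cite{We}. Here the target $\D$ is convex, so topology plays no part. The collapse occurs because the cubic term makes a highly ordered hedgehog cheaper than a partly melted one.

\subsection{The Radial Equation}
Put $\ell=L_1+\frac23(L_2+L_3)$. For a unit vector $\omega$ and $P_k=\omega_k(\omega\otimes\omega-\frac13I)$, one has
\[
a_Q(P,P)=\tfrac23(\ell+L_4Q\omega\cdot\omega).
\]
So (A1) implies $\ell>0$ and $L_4<3\ell$. With \eqref{large}, the ratio $\gamma=L_4/\ell$ lies in $[\frac83,3)$.

Let $r=|x|$ and $\mathsf N=x\otimes x/r^2-\frac13I$. The $\mathrm O(3)$-equivariant tensor fields are those of the form $Q=s(r)\mathsf N$, and they are physical when $-\frac12<s<1$. For such a field,
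\begin{gather*}
|\nabla Q|^2=\frac23s_r^2+\frac{4s^2}{r^2},\qquad|\dv Q|^2=\Big(\frac23s_r+\frac{2s}r\Big)^2,\\
Q_{kl}\,\partial_kQ:\partial_lQ=\frac49ss_r^2-\frac{4s^3}{3r^2}.
\end{gather*}
The $L_2$ and $L_3$ terms differ by a divergence. Integrating by parts and writing $\Psi(s)=\psi(s\mathsf N)$, we obtain
\[
E=4\pi\int\Big[\frac\ell3\Big(1+\frac{2\gamma s}3\Big)s_r^2+\frac{2\ell s^2}{r^2}\Big(1-\frac{\gamma s}3\Big)+\theta\Psi(s)-\frac\kappa3s^2\Big]r^2dr .
\]
The field $H$ is also equivariant, so it is determined by radial variations. We measure time in units of $(\Gamma\ell)^{-1}$. The equation $\partial_tQ=\Gamma H$ then becomes
\begin{equation}\label{radial}
s_t=\N[s]-F(s),
\end{equation}
where $F(s)=\ell^{-1}(\frac32\theta\Psi'(s)-\kappa s)$ and
\[
\N[s]=\Big(1+\frac{2\gamma s}3\Big)\Big(s_{rr}+\frac2rs_r\Big)+\frac\gamma3s_r^2-\frac{3s(2-\gamma s)}{r^2}.
\]

We shall need the bounds
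\begin{equation}\label{Fest}
\frac{c}{1-s}-C\leq F(s)\leq\frac{C_2\,s}{1-s}\qquad(0\leq s<1).
\end{equation}
The first follows from Lemma \ref{potential}(i), as $\mu(s\mathsf N)=(1-s)/3$. For the second, write $\psi'(s\mathsf N)=\beta\mathsf N$, so that $\beta=\frac32\Psi'(s)$. By (P2), for $\beta\geq1$,
\[
\frac23(1-s)=\frac{\int_0^1(1-y^2)e^{-\beta(1-y^2)}dy}{\int_0^1e^{-\beta(1-y^2)}dy}\leq\frac{2\int_0^\infty ye^{-\beta y}dy}{\int_0^1e^{-2\beta y}dy}\leq\frac C\beta .
\]
Since $F$ is smooth and $F(0)=0$, this proves \eqref{Fest}.

\subsection{A Collapsing Subsolution}
For $t<T$, put
\[
\tau=\frac{T-t}{20},\qquad\rho=r^2+\tau,\qquad z=\frac{r^2}\rho .
\]
Then $z_t=z^2/(20r^2)$, $rz_r=2z(1-z)$ and $r^2(z_{rr}+2z_r/r)=2z(1-z)(3-4z)$. Hence
\[
r^2\N[z]=z^2\Big[8z-14+\gamma\Big(3+\frac43(1-z)(4-5z)\Big)\Big].
\]
The coefficient of $\gamma$ is positive. At $\gamma=\frac83$ the square bracket equals $\frac{74}9-24z+\frac{160}9z^2$, whose minimum is $\frac{11}{90}>\frac1{10}$. Therefore
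\begin{equation}\label{margin}
\N[z]-z_t\geq\frac z{20\rho}.
\end{equation}

To localise this function and accommodate the potential, we set
\[
\us=z\,(1-k(t)r^2)\qquad\text{on }\{k(t)r^2\leq1\},
\]
with $k$ increasing. The expression $r^2\N[s]$ is a quadratic polynomial in $s$, $r\partial_rs$ and $(r\partial_r)^2s$. For $j\leq2$ we have $|(r\partial_r)^jz|\leq Cz$ and $|(r\partial_r)^j(zkr^2)|\leq Czkr^2$. So there is an absolute constant $C_1\geq1$ with
\[
|\N[\us]-\N[z]|\leq C_1zk .
\]
Put $\eta=1/(80C_1)$. For any $k_0\geq80C_2$, define
\[
T_0=\frac\eta{8C_1k_0},\qquad k(t)=k_0\Big(1+\frac t{2T_0}\Big).
\]

\begin{lem}\label{sub}
For every $T\in[T_0,2T_0]$ we have $\us_t\leq\N[\us]-F(\us)$ on the set where $0\leq t<T$ and $0<kr^2\leq1$.
\end{lem}

\begin{proof}
Our choices give $k_0\leq k\leq2k_0$, $k'\geq C_1k^2/\eta$ and $k\tau\leq\eta\leq1$. Now $1-\us=(\tau+kr^4)/\rho$ and $\rho^2\leq2(\tau+kr^4)/k$. So \eqref{Fest} gives
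\[
F(\us)\leq\frac{2C_2z}{k\rho}\leq\frac z{40\rho}.
\]
Since $\us_t\leq z_t-zk'r^2$, inequality \eqref{margin} yields
\[
\N[\us]-F(\us)-\us_t\geq z\Big(\frac1{40\rho}+k'r^2-C_1k\Big).
\]
If $kr^2\leq\eta$, then $k\rho\leq2\eta$ and $1/(40\rho)\geq C_1k$. If $kr^2\geq\eta$, then $k'r^2\geq C_1k$.
\end{proof}

Fix $\chi\in C_c^\infty([0,4))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,1]$. Our initial datum is
\[
Q_0=s_0(r)\mathsf N=\chi(k_0|x|^2)\,\frac{x\otimes x-\frac13|x|^2I}{|x|^2+T_0/20}.
\]
It is smooth, compactly supported and strictly physical. Moreover $s_0\geq\us(\cdot,0)$ for every $T\in[T_0,2T_0]$. As $k_0T_0$ is constant, $Q_0$ is a fixed field evaluated at $\sqrt{k_0}\,x$. Hence $E(Q_0)=O(k_0^{-1/2})$ and $T_0=O(k_0^{-1})$. We fix $k_0$ so large that the smallness requirements of Theorem \ref{thm3d} are met.

\subsection{Comparison}
We apply the maximum principle to two kinds of solution of \eqref{radial}.

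The first comes from the smooth solution of (S) with data $(Q_0,0)$. By the uniqueness in Proposition \ref{local}, this solution is equivariant. A smooth equivariant divergence-free field vanishes, so $u=0$ and $Q=s(r,t)\mathsf N$. The profile $s$ solves \eqref{radial}, vanishes at $r=0$ and tends to zero at infinity. We label this case $\varepsilon=0$.

For small $\varepsilon>0$, the second is the solution $s_\varepsilon$ on $\varepsilon\leq r\leq1/\varepsilon$ with zero boundary values. Its initial value is $s_0(r)\chi_1(r/\varepsilon)$, where $\chi_1$ is smooth, takes values in $[0,1]$, vanishes on $[0,\frac32]$ and equals $1$ on $[2,\infty)$.

\begin{lem}\label{compare}
As long as they exist, these solutions satisfy the following, with constants independent of $\varepsilon$.
\begin{enumerate}
\item[(i)] $0\leq s\leq1-\delta r^2/(1+r^2)$ for some $\delta>0$. If $\varepsilon>0$, then also $s\leq e^{Kt+R-r}$ for some $K,R>0$.
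\item[(ii)] If $T\in[T_0,2T_0]$ and $T'<T$, then $s\geq\us-C(T,T')\varepsilon^2$ for $t\leq T'$, $r\geq\varepsilon$ and $kr^2\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\gamma<3$, the coefficient $1+2\gamma s/3$ is positive for $s>-\frac12$. At a negative spatial minimum we have $\N[s]\geq0$ and $\Psi'(s)\leq0$, so that $s_t\geq\kappa s/\ell$. Thus $e^{-Kt}s$ has no negative minimum if $K>\kappa/\ell$, and so $s\geq0$.

The function $\bar s=1-\delta r^2/(1+r^2)$ satisfies $\N[\bar s]\leq C(1+r^{-2})$, while \eqref{Fest} gives $F(\bar s)\geq c\delta^{-1}(1+r^{-2})-C$. For small $\delta$ it is therefore a strict supersolution lying strictly above the data, and $s$ cannot touch it.

Finally, take $R\geq1$ beyond the support of $s_0$, and let $\bar s=e^{Kt+R-r}$. At a first touching point we have $\bar s<1$, hence $r>1$. There $\N[\bar s]-F(\bar s)\leq C\bar s$, which is impossible if $K>C$.

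(ii) On the region in question, $0\leq\us\leq\min\{Cr^2,1-1/C\}$ and $|\us_{rr}+2\us_r/r|\leq C$. On its parabolic boundary, $\us-s\leq C\varepsilon^2$. Suppose that $e^{-Kt}(\us-s)$ has a positive maximum elsewhere. At that point $0\leq s<\us$, $s_r=\us_r$ and $s_{rr}\geq\us_{rr}$. Lemma \ref{sub} then gives
\[
K(\us-s)\leq\Big[\frac{2\gamma}3\Big(\us_{rr}+\frac2r\us_r\Big)+\frac{3\gamma(\us+s)}{r^2}\Big](\us-s)+F(s)-F(\us)\leq C(\us-s).
\]
This is a contradiction if $K>C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3d}}
(i) Suppose $T^*>T_0$. Apply Lemma \ref{compare}(ii) with $\varepsilon=0$ and $T=T_0$, and let $t\uparrow T_0$. We get $s(r,T_0)\geq1-2k_0r^2$ for $r>0$. This contradicts the continuity of $s$ and $s(0,T_0)=0$. Hence $T^*\leq T_0$.

Suppose next that $\nabla Q$ is bounded on $[0,T^*)$. Then $s\leq Cr$, and with Lemma \ref{compare}(i) this keeps $Q$ in a compact subset of $\D$. That contradicts Proposition \ref{local}.

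(ii) By Lemma \ref{compare}(i), $s_\varepsilon$ stays in a compact subset of $[0,1)$. Locally in $r>0$ this holds uniformly in $\varepsilon$. On that range \eqref{radial} is a uniformly parabolic scalar equation with smooth coefficients and quadratic growth in $s_r$. Classical theory \cite[Chapters V and VI]{LSU} shows that $s_\varepsilon$ is global, and bounds its derivatives locally in $\{r>0,\ t\geq0\}$, uniformly in $\varepsilon$. A subsequence converges smoothly on compact subsets to a solution $s$ with initial value $s_0$. We put $Q=s\mathsf N$.

Extend the fields $Q_\varepsilon=s_\varepsilon\mathsf N$ by zero. They satisfy the energy identity of the gradient flow, and their initial energies tend to $E(Q_0)$. The exponential bound in Lemma \ref{compare}(i) shows that $Q_\varepsilon(t)\to Q(t)$ in $L^2$. All other terms of the energy are non-negative. In the original units of time, Fatou's lemma therefore gives
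\[
E(Q(t))+\Gamma\int_0^t\|H\|_2^2\leq E(Q_0).
\]
So $Q\in L^\infty_tH^1$ and $\partial_tQ=\Gamma H\in L^2_tL^2$ on bounded time intervals. By \eqref{Fest} and Lemma \ref{compare}(i), $|\psi'(Q)|\leq C(1+r^{-2})$, which is locally integrable.

Identity \eqref{H} holds away from the origin. It extends across the origin in the sense of distributions, because $\|\nabla\chi_1(|x|/\varepsilon)\|_2\to0$. The stress $\sigma$ is locally integrable and equivariant. Hence $\int\sigma:\nabla\varphi$ is unchanged if a divergence-free test field $\varphi$ is replaced by its $\mathrm O(3)$-average, which is zero. Thus $\dv\sigma$ is a gradient, and $(Q,0)$ solves (S).

Finally, let $T\in[T_0,2T_0]$. Letting first $\varepsilon\to0$ and then $t\uparrow T$ in Lemma \ref{compare}(ii), we obtain $s(r,T)\geq1-2k_0r^2$. Consequently
\[
\mu(Q(x,T))=\tfrac13\big(1-s(|x|,T)\big)\leq\tfrac23k_0|x|^2 ,
\]
which completes the proof. \qed

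\begin{thebibliography}{99}
\bibitem{BM} J. M. Ball and A. Majumdar, \emph{Nematic liquid crystals: from Maier-Saupe to a continuum theory}, Mol. Cryst. Liq. Cryst. 525 (2010), 1--11.
\bibitem{BP} P. Bauman and D. Phillips, \emph{Regularity of minimizers for a general class of constrained energies in two-dimensional domains with applications to liquid crystals}, arXiv:2111.08107.
\bibitem{BE} A. N. Beris and B. J. Edwards, \emph{Thermodynamics of Flowing Systems with Internal Microstructure}, Oxford University Press, 1994.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CRWX} C. Cavaterra, E. Rocca, H. Wu and X. Xu, \emph{Global strong solutions of the full Navier-Stokes and Q-tensor system for nematic liquid crystal flows in two dimensions}, SIAM J. Math. Anal. 48 (2016), 1368--1399.
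\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. 36 (1992), 507--515.
\bibitem{CG} J.-M. Coron and J.-M. Ghidaglia, \emph{Explosion en temps fini pour le flot des applications harmoniques}, C. R. Acad. Sci. Paris S\'er. I 308 (1989), 339--344.
\bibitem{DHW} H. Du, X. Hu and C. Wang, \emph{Suitable weak solutions for the co-rotational Beris-Edwards system in dimension three}, Arch. Ration. Mech. Anal. 238 (2020), 749--803.
\bibitem{EKT} L. C. Evans, O. Kneuss and H. Tran, \emph{Partial regularity for minimizers of singular energy functionals, with application to liquid crystal models}, Trans. Amer. Math. Soc. 368 (2016), 3389--3413.
\bibitem{FRSZ} E. Feireisl, E. Rocca, G. Schimperna and A. Zarnescu, \emph{Nonisothermal nematic liquid crystal flows with the Ball-Majumdar free energy}, Ann. Mat. Pura Appl. 194 (2015), 1269--1299.
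\bibitem{GT} Z. Geng and J. Tong, \emph{Regularity of minimizers of a tensor-valued variational obstacle problem in three dimensions}, Calc. Var. Partial Differential Equations 59 (2020), no. 57.
\bibitem{HLLW} T. Huang, F. Lin, C. Liu and C. Wang, \emph{Finite time singularity of the nematic liquid crystal flow in dimension three}, Arch. Ration. Mech. Anal. 221 (2016), 1223--1254.
\bibitem{IXZ} G. Iyer, X. Xu and A. Zarnescu, \emph{Dynamic cubic instability in a 2D Q-tensor model for liquid crystals}, Math. Models Methods Appl. Sci. 25 (2015), 1477--1517.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.
\bibitem{LLX} Y. Liu, X. Y. Lu and X. Xu, \emph{Regularity of a gradient flow generated by the anisotropic Landau-de Gennes energy with a singular potential}, SIAM J. Math. Anal. 53 (2021), 3338--3365.
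\bibitem{LW} Y. Liu and W. Wang, \emph{On the initial boundary value problem of a Navier-Stokes/Q-tensor model for liquid crystals}, arXiv:1606.05216.
\bibitem{LWX} Y. Liu, H. Wu and X. Xu, \emph{Global well-posedness of the two dimensional Beris-Edwards system with general Landau-de Gennes free energy}, J. Differential Equations 267 (2019), 6958--7001.
\bibitem{LX} Y. Liu and X. Xu, \emph{Contact set of solutions to gradient flow of Landau-de Gennes energy with a singular entropy potential}, arXiv:2607.26354.
\bibitem{LXZ} X. Y. Lu, X. Xu and W. Zhang, \emph{Blowup rate estimates of the Ball-Majumdar potential and its gradient in the Landau-de Gennes theory}, arXiv:2009.00537.
\bibitem{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. 60 (1985), 558--581.
\bibitem{We} B. Weinkove, \emph{Singularity formation in the Yang-Mills flow}, Calc. Var. Partial Differential Equations 19 (2004), 211--220.
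\bibitem{W} M. Wilkinson, \emph{Strictly physical global weak solutions of a Navier-Stokes Q-tensor system with singular potential}, Arch. Ration. Mech. Anal. 218 (2015), 487--526; arXiv:1211.6083.
\end{thebibliography}

\end{document}
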